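\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\del{\partial}
\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\fk{\mathfrak k}
\def\fm{\mathfrak m}\def\fd{\mathfrak d}\def\fs{\mathfrak s}
\def\fl{\mathfrak l}\def\so{\mathfrak{so}}
\def\X{\mathbf X}\def\Y{\mathbf Y}\def\Z{\mathbf Z}
\def\F{\mathcal F}\def\cC{\mathcal C}

\begin{document}

\begin{center}
{\large\bf COSET BACKGROUNDS AND THE CONVERSE OF\\[3pt]
THE LUND--REGGE REDUCTION}

\vskip .2in
Claude. Autonomous unpublished manuscript
\vskip .3in
{\bf ABSTRACT}
\end{center}
\begin{quotation}\noindent
The physical modes of a classical string on $R$ times a group manifold obey
the equations of the $SO(D-1)/SO(D-2)$ coset model. Allowing a position
dependent rotation between the two light--cone tangent vectors, we extend this
to coset backgrounds, static or not, and prove a converse. Locally, the
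backgrounds with this property are exactly the null gauged WZW models that
satisfy one algebraic condition. Those leading to the massive version of the
equations are exactly the dressing cosets of an explicit family of doubles.
\end{quotation}
\vskip .2in

Solving the Virasoro constraints of a classical string leaves a non--linear
system for its $D-2$ physical degrees of freedom. Lund and Regge derived this
system from the Gauss--Codazzi equations in 4--dim Minkowski space \cite{LR},
and higher dimensions were treated in \cite{BNC}. Bakas and Sfetsos
\cite{BS,S} identified it with the $SO(D-1)/SO(D-2)$ coset model and showed
that it is the same on $R\times K$ for every compact WZW model $K$. A sphere
in place of $K$ adds a potential to the coset model \cite{P,BPS,GT}. This
massive reduction was later carried over to $S^3$ with torsion \cite{HT} and
to integrable deformations of symmetric spaces \cite{HMS}. All these works
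start from a background whose algebraic structure is given. In the opposite
direction, Bykov and L\"ust \cite{BL} used a Pohlmeyer map to single out the
sausage among 2--dim metrics with an isometry, leaving higher dimensions open.

In this note we solve the inverse problem in every dimension, for an arbitrary
metric and closed torsion and with no symmetry assumed. We allow the angle
between $\del_+y$ and $\del_-y$ to be measured after one of them is rotated by
an orthogonal tensor field of the background. With this freedom the result of
\cite{BS,S} extends from group manifolds to all vector gauged WZW backgrounds,
including Lorentzian ones that admit no temporal gauge. We then prove that
every background with the same reduction is a null gauged WZW model, and we
say which ones occur. Finally we find all backgrounds with the massive
reduction. The extension rests on the known parafermions of coset models
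\cite{BCR} (see \cite{Lac} for a recent treatment). The two classifications
are our main results and are, to our knowledge, new.

Consider the $\sigma$--model on a smooth $N$--dim manifold $M$,
\be
S=\frac12\int (G_{\mu\nu}+B_{\mu\nu})\,\del_+y^\mu\del_-y^\nu\ ,
\qquad H=dB\ .
\ee
With $\nabla$ the Levi--Civita connection, its equations of motion read
\be
\nabla^+_-\del_+y=0=\nabla^-_+\del_-y\ ,\qquad
G(\nabla^\pm_xx',\cdot)=G(\nabla_xx',\cdot)\pm\tfrac12H(x,x',\cdot)\ .
\label{eom}
\ee
Let $E$ be $R^N$ with a scalar product $u\cdot v$ of the same signature as
$G$, and let $\so=\so(E)$. We treat two cases together, both with $D\ge3$. In
the {\em static} case spacetime is $R\times M$, with $M$ Riemannian and
$N=D-1$; the temporal gauge is imposed and $\cC\subset E$ denotes the unit
sphere. In the {\em Lorentzian} case $M$ is spacetime itself, $N=D$, and $\cC$
is the future light cone without its tip. In both cases $\cC$ is connected and
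spans $E$. A {\em string} is a solution of (\ref{eom}) on a rectangle in
$\sigma^\pm$ whose tangent vectors $\del_\pm y$ have frame components in
$\cC$. All our statements are local in $M$.

A \underline{twist} is a smooth field $\Lambda$ of isometries of the tangent
spaces of $M$, preserving the time orientation if there is one. Given a string
and an orthonormal frame $p:E\to T_yM$ along it, define
\be
u=p^{-1}\del_+y\ ,\quad v=p^{-1}\Lambda\del_-y\ ,\quad
pA_+=\Lambda\nabla^-_+(\Lambda^{-1}p)\ ,\quad pA_-=\nabla^+_-p\ .
\label{uvA}
\ee
Put $D_\pm=\del_\pm+A_\pm$, $F_{+-}=[D_+,D_-]$ and
$(u\wedge v)w=u\,(v\cdot w)-v\,(u\cdot w)$. We call $(G,H,\Lambda)$
\underline{reducible}, with constant parameter $\kappa$, if every string obeys
\be
D_-u=0\ ,\qquad D_+v=0\ ,\qquad F_{+-}=\kappa\,u\wedge v\ ,
\qquad u,v\in\cC\ .
\label{red}
\ee
The first two equations are just (\ref{eom}), so the condition lies in the
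third. The system (\ref{red}) makes no reference to $M$. It is the
Gauss--Codazzi--Ricci system of a string in a space of constant curvature
$\kappa$. In the static case with $\kappa\neq0$ it is the symmetric space
sine--Gordon system of \cite{BPS,GT}. The references \cite{BS,S} use
$\Lambda=1$ and obtain $\kappa=0$ from the vanishing of the curvatures $R^\pm$
of $\nabla^\pm$. By the Cartan--Schouten theorem this confines them to group
manifolds \cite{CS}.\footnote{The condition
$R^-_{\mu\nu\alpha\beta}=R^-_{\mu\alpha\nu\beta}$ suggested in a footnote of
\cite{S} gives nothing more. A tensor antisymmetric in its first two indices
and symmetric in its second and third is zero.}

For $\kappa=0$ the coset model emerges as follows. In a frame with $A_\pm=0$
we have $u=U(\sigma^+)$ and $v=V(\sigma^-)$. In the Lorentzian case we
reparametrize $\sigma^\pm$ to set the time components of $U$ and $V$ to 1. In
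either case we are left with two curves on the unit sphere of $R^{D-1}$.
Parallel transport of a tangent basis along each gives matrices
$\gamma_\pm(\sigma^\pm)\in SO(D-1)$ whose zeroth columns are the two curves.
Then $\gamma=\gamma_-^{-1}\gamma_+$ is the general solution of
\be
\del_-(\gamma^{-1}\del_+\gamma)=0\ ,\qquad
\gamma^{-1}\del_+\gamma\big|_{\so(D-2)}=
\del_-\gamma\,\gamma^{-1}\big|_{\so(D-2)}=0\ .
\ee
These are the equations of the $SO(D-1)/SO(D-2)$ gauged WZW model with its
flat gauge field set to zero. The variables $q^i=\gamma_{0i}$ obey
$\del_+q^i=\gamma_{00}(\gamma^{-1}\del_+\gamma)_{0i}$. This gives
$\del_-(\del_+q^i/\sqrt{1-\vec q^{\,2}})=0$, the form used in \cite{BS,S}.

We now express reducibility as a condition on the background. Let
$\pi:P\to M$ be a connected component of the orthonormal frame bundle over a
ball. Let $e=p^{-1}\pi_*$ be its $E$--valued soldering form and $L_\xi$,
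$\xi\in\so$, its vertical fields. Let $X_u$ be the lift of $pu$ that is
horizontal for $\Lambda\nabla^-\Lambda^{-1}$, and $Y_v$ the lift of
$\Lambda^{-1}pv$ that is horizontal for $\nabla^+$. Equivalently,
\be
\pi_*X_u=pu=\Lambda\pi_*Y_u\ ,\qquad
\nabla^-_{X_u}\pi_*Y_v=0=\nabla^+_{Y_v}\pi_*X_u\ .
\label{hor}
\ee
Here and below $G$, $H$ and the connections are pulled back to $P$.

It is useful to attach 1--forms to these fields, as in generalized geometry on
an extended space \cite{PS,BHPZ}. For sections $s=\hat s+\alpha_s$ of
$TP\oplus T^*P$, the pairing and the Dorfman bracket are
\be
(s,t)=\tfrac12\big(\alpha_s(\hat t)+\alpha_t(\hat s)\big)\ ,\qquad
[s,t]=[\hat s,\hat t]+{\cal L}_{\hat s}\alpha_t-i_{\hat t}\,d\alpha_s
+H(\hat s,\hat t,\cdot)\ .
\label{dorf}
\ee
Since $dH=0$, they obey the Courant algebroid identities \cite{Sev1}
\be
\begin{gathered}
{}[s,[t,t']]=[[s,t],t']+[t,[s,t']]\ ,\qquad [s,t]+[t,s]=2\,d(s,t)\ ,\\
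\hat s\,(t,t')=([s,t],t')+(t,[s,t'])\ .
\end{gathered}
\label{cour}
\ee
For any vector fields $X,Y$ on $P$ with projections $x,x'$, the 1--form part
of $[X+G(x,\cdot),Y-G(x',\cdot)]$ is
$-G(\nabla_Xx'+\nabla_Yx,\cdot)+H(x,x',\cdot)$. Thus this bracket has, as in
Hitchin's formula \cite{Hit},
\be
\text{projection}\quad \nabla^-_Xx'-\nabla^+_Yx\ ,\qquad
\text{1--form part}\quad -G(\nabla^-_Xx'+\nabla^+_Yx,\cdot)\ .
\label{hit}
\ee
Set $\X_u=X_u+G(X_u,\cdot)=X_u+u\cdot e$ and $\Y_v=Y_v-G(Y_v,\cdot)$. The only
non--zero pairings among $L,\X,\Y$ are
\be
(\X_u,\X_v)=u\cdot v=-(\Y_u,\Y_v)\ .
\label{pair}
\ee
Equivariance, together with (\ref{hor}) and (\ref{hit}), gives
\be
[L_\xi,L_\eta]=L_{[\xi,\eta]}\ ,\quad [L_\xi,\X_u]=\X_{\xi u}\ ,\quad
[L_\xi,\Y_v]=\Y_{\xi v}\ ,\quad [\X_u,\Y_v]=-L_{\F(u,v)}\ ,
\label{alg}
\ee
where $\F$ is a tensor, bilinear in $u,v$ and with values in $\so$.

The definitions (\ref{uvA}) say that $\del_+p=X_u+L_{A_+}$ and
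$\del_-p=Y_v+L_{A_-}$. By (\ref{alg}), the integrability condition of this
pair of equations is
\be
Y_{D_+v}-X_{D_-u}+L_{F_{+-}-\F(u,v)}=0\ .
\label{frob}
\ee
Hence $F_{+-}=\F(u,v)$ on every string. Any $p$ and any $u,v\in\cC$ occur in
some string, so reducibility is equivalent to
\be
\F(u,v)=\kappa\,u\wedge v\ .
\label{cond}
\ee
When this holds, (\ref{frob}) and the Frobenius theorem show that every
solution of (\ref{red}) comes locally from a string on $M$.

Reducibility might seem tied to our choice of connection in (\ref{uvA}). In
fact it can be read off from the single function
\be
c=G(\del_+y,\Lambda\del_-y)=u\cdot v\ ,
\ee
which generalizes the cosine of the Lund--Regge angle.

\noindent
{\bf (A)} {\em Let $\kappa=0$, or let the background be static. Suppose that
for every string $c=\tilde u\cdot\tilde v$ for some solution
$(\tilde u,\tilde v,\tilde A)$ of (\ref{red}) on the same rectangle. Then
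$(G,H,\Lambda)$ is reducible with parameter $\kappa$.}

To see this, fix $p_0\in P$ and smooth curves $U,V:[0,1]\to\cC$, and put
$\sigma^+=\epsilon s$, $\sigma^-=\epsilon t$. As characteristic data take the
projections of the curves from $p_0$ with $\del_+p=X_{U(s)}$ and
$\del_-p=Y_{V(t)}$. For small $\epsilon$, Picard iteration gives a string on
$0\le s,t\le1$ with $\del_\pm y$ bounded uniformly in $\epsilon$. Use the
frame starting at $p_0$ with $A_-=0$ and $A_+|_{t=0}=0$. Then
$p=p_0+O(\epsilon)$, $u=U(s)$ and
$\del_sv=\epsilon^2\big(\int_0^t\F(u,v)\,dt'\big)v$, so that
\be
c=U(s)\cdot V(t)+\epsilon^2\,U(s)\cdot
\F_{p_0}\Big(\int_0^sU,\int_0^tV\Big)V(t)+O(\epsilon^3)\ .
\label{exp}
\ee
Choose in $\cC$ a basis $w_1,\dots,w_N$ of $E$ and four vectors $x,x',w,w'$.
Let $U$ run along a fixed path, visiting the $w_i$ at times $s_i<\delta$,
resting at $x$ during $[\delta,1-\delta]$ and reaching $w$ at $s_0=1$. Choose
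$V$ and $t_j$ likewise with $x',w'$. The matrix $U(s_i)\cdot V(t_j)$,
$0\le i,j\le N$, is singular and independent of $\delta$. The coefficient of
$\epsilon^2$ in $c(s_i,t_j)$ is $O(\delta)$ unless $i=j=0$. Therefore
\be
\lim_{\delta\to0}\,\lim_{\epsilon\to0}\ \epsilon^{-2}\det c(s_i,t_j)
=\det(w_i\cdot w_j)\ w\cdot\F_{p_0}(x,x')w'\ .
\label{det}
\ee
If $\kappa=0$, then $c=\tilde U(s)\cdot\tilde V(t)$. The determinant on the
left vanishes and $\F=0$.

In the static case take the $w_i$ orthonormal. The function
$\tilde u\cdot\tilde v$ has an expansion (\ref{exp}) with $\kappa\,u\wedge v$
for $\F(u,v)$ and with $\epsilon$--dependent unit vectors $\tilde U,\tilde V$.
Its error is uniform, since only their lengths enter the estimate. Hence
$\tilde U\cdot\tilde V=U\cdot V+O(\epsilon^2)$. Evaluating this at $(s_i,t_j)$
with $i,j\ge1$ shows that, after a constant orthogonal map, $\tilde U(s_i)$
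and $\tilde V(t_i)$ equal $w_i+O(\epsilon)$. It follows that
$\tilde U=U+O(\epsilon)$ and $\tilde V=V+O(\epsilon)$. So (\ref{det}) also
holds with $\kappa\,x\wedge x'$ in place of $\F_{p_0}(x,x')$, which proves (A).

We solve (\ref{cond}) first for \underline{$\kappa=0$}, and begin by recalling
null gauging \cite{KT}. Let $\fg$ be a Lie algebra of dimension $N+2n$ with a
non--degenerate invariant scalar product $(\ ,\ )$, and let $\cal G$ be its
simply connected group. Let $I(g)$ be the WZW action with this metric and with
2--form $B_0$, where $dB_0=-\chi$ and $\chi(s,t,t')=(s,[t,t'])$ on left
invariant fields. Let $\fh,\fk\subset\fg$ be isotropic subalgebras of
dimension $n$, with connected groups $\cal H,K$. With gauge fields $a_+\in\fk$
and $a_-\in\fh$, the action
\be
S=I(g)+\int(g^{-1}\del_+g,a_-)+(a_+,\del_-g\,g^{-1})+(g^{-1}a_+g,a_-)
\label{null}
\ee
is gauge invariant under $g\to kgh$. We work near a point where
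$\fk_g=g^{-1}\fk g$ pairs non--degenerately with $\fh$. There
$\fg=\fh\oplus\fk_g\oplus\fm$, with $\fm=(\fh\oplus\fk_g)^\perp$, and we write
$s=s_\fh+s_\fk+s_\fm$. Eliminating $a_\pm$ gives a $\sigma$--model on the
$N$--dim local quotient $M={\cal K}\backslash{\cal G}/{\cal H}$. On tangent
vectors $gs$ and $gt$ it has
\be
G(s,t)=(s_\fm,t_\fm)\ ,\qquad H=-\chi-db\ ,\qquad
b(s,t)=(s_\fk,t_\fh)-(s_\fh,t_\fk)\ .
\label{bg}
\ee

The gauge algebras act by the adjoint action on the $N$--dim spaces
$\fh^\perp/\fh$ and $\fk^\perp/\fk$. We call the model {\em balanced} if both
actions are restrictions of one orthogonal representation of $\fg$. That is,
there are a homomorphism $\rho:\fg\to\so$ and isometries
$j_+:\fh^\perp/\fh\to E$, $j_-:\fk^\perp/\fk\to E$ with
\be
j_+\circ{\rm ad}\,\xi=\rho(\xi)\,j_+\quad(\xi\in\fh)\ ,\qquad
j_-\circ{\rm ad}\,\xi=\rho(\xi)\,j_-\quad(\xi\in\fk)\ .
\label{bal}
\ee
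Integrating $\rho$ to $\cal G$, we then define a twist by\footnote{If the
$\Lambda$ in (\ref{twist}) or (\ref{dress}) reverses the time orientation, one
replaces $(\Lambda,\kappa)$ by $(-\Lambda,-\kappa)$. This preserves
(\ref{cond}).}
\be
G(s,\Lambda t)=\rho(g)\,j_+(s_\fm)\cdot j_-(g\,t_\fm\,g^{-1})\ .
\label{twist}
\ee
Under $g\to kgh$ we have $s_\fm\to h^{-1}s_\fm h$, so (\ref{bal}) makes this
gauge invariant.

\noindent
{\bf (B)} {\em A triple $(G,H,\Lambda)$ is reducible with $\kappa=0$ if and
only if it is locally a balanced null gauged WZW model (\ref{bg}) with the
twist (\ref{twist}). One may take $\fh$ to be the holonomy algebra of
$\nabla^+$.}

Consider first a string in a balanced model. Write $a_+=k^{-1}\del_+k$ and
$a_-=\del_-h\,h^{-1}$. By the Polyakov--Wiegmann identity and isotropy,
(\ref{null}) equals $I(kgh)$. The equation for $g$ then gives
$kgh=g_-(\sigma^-)g_+(\sigma^+)$. Those for $a_\pm$ give
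$g_+^{-1}\del_+g_+\in\fh^\perp$ and $\del_-g_-\,g_-^{-1}\in\fk^\perp$.
Evaluating (\ref{twist}) on $kgh$ we find
\be
c=U\cdot V\ ,\qquad U=\rho(g_+)\,j_+(g_+^{-1}\del_+g_+)\ ,\qquad
V=\rho(g_-)^{-1}j_-(\del_-g_-\,g_-^{-1})\ .
\ee
The vectors $U$ and $V$ are chiral and have the same norms as $\del_+y$ and
$\del_-y$. Hence $\F=0$ by (A).

Conversely, assume $\F=0$. We construct $\fg$ on the holonomy bundle
$Q\subset P$ of $\nabla^+$, the set of frames joined to a given $p_0$ by
horizontal curves. Let $\omega$ and $\Omega$ be the connection and curvature
forms of $\nabla^+$, let $\fh\subset\so$ be the holonomy algebra, and let
$n=\dim\fh$. By the reduction theorem \cite{KN}, $Q$ is an immersed principal
subbundle of dimension $N+n$. Its tangent vectors are those with
$\omega\in\fh$, and $\Omega$ takes values in $\fh$ at points of $Q$.

The $Y_v$ are tangent to $Q$, but the $X_u$ need not be. Define the constants
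$C(u)=-\omega(X_u)|_{p_0}$ and put $\X'_u=\X_u+L_{C(u)}$. Then
$[\X'_u,\Y_v]=\Y_{C(u)v}$, whose vector part is horizontal. The structure
equation therefore gives, on $Q$,
\be
Y_v\,\omega(X'_u)=\Omega(Y_v,X'_u)\in\fh\ .
\ee
So $\omega(X'_u)$ modulo $\fh$ is constant along horizontal curves in $Q$. It
vanishes at $p_0$, and hence $X'_u$ is tangent to all of $Q$. We may thus
restrict $\X'_u$, $\Y_v$ and the $L_\xi$ with $\xi\in\fh$ to sections of
$TQ\oplus T^*Q$. Restriction preserves (\ref{dorf}).

Let $\fg$ be the real vector space of sections $s$ of $TQ\oplus T^*Q$ such
that, for all $v$,
\be
(s,\Y_v)=0\ ,\qquad [s,\Y_v]=\Y_{\rho(s)v}\quad
\text{with a constant }\rho(s)\in\so\ .
\label{defg}
\ee
It contains the $\X'_u$ and the $L_\xi$, and we identify the latter with
$\fh$. By (\ref{cour}), $\fg$ is closed under the bracket, $\rho$ preserves
brackets, and $Y_v(s,t)=0$ for $s,t\in\fg$. Thus $(s,t)$ is constant on $Q$.
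By (\ref{cour}) again, $\fg$ is a Lie algebra and this scalar product is
invariant.

At each point the values of $\fg$ lie in $\Y^\perp$, a non--degenerate space
of dimension $N+2n$. The $L_\xi$ and $\X'_u$ supply $N+n$ independent values,
all orthogonal to $\fh$. Moreover,
\be
([\X'_u,\X'_w],L_\xi)=(\X'_w,[L_\xi,\X'_u])=w\cdot\xi u\ .
\ee
Since $\fh$ acts faithfully on $E$, these functionals of $\xi$ span $\fh^*$.
The brackets therefore supply $n$ more values, and $\fg$ spans $\Y^\perp$
everywhere. An element vanishing at one point is orthogonal to $\fg$ at every
point, and so is zero. Hence $\dim\fg=N+2n$ and the scalar product is
non--degenerate. The subspace $\fh^\perp$ is spanned by the $L_\xi$ and
$\X'_u$, and $j_+(\X'_u+L_\xi)=u$ is an isometry obeying (\ref{bal}).

The vector parts of $\fh^\perp$ form a frame of $Q$. So the stabilizer
$\fk=\{s\in\fg:\hat s(p_0)=0\}$ has dimension $n$ and meets $\fh^\perp$ only
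in zero, which means that it pairs non--degenerately with $\fh$. Its values at
$p_0$ are the covectors annihilating all $Y_v$. In particular $\fk$ is
isotropic, and $s\in\fk^\perp$ exactly when $\hat s(p_0)=Y_v$ for some $v$. In
that case put $j_-(s)=v$. The condition $(s,\Y_v)=0$ gives
$(s,s)=\alpha_s(Y_v)|_{p_0}=v\cdot v$, so $j_-$ is an isometry. For
$\xi\in\fk$, both $\hat\xi$ and $\hat s-Y_v$ vanish at $p_0$. Hence
$[\hat\xi,\hat s]=[\hat\xi,Y_v]=Y_{\rho(\xi)v}$ there, which completes
(\ref{bal}).

It remains to identify the background. Integrate $\fg$ to a local right action
of $\cal G$ on $Q$ and let $\varphi(g)=p_0g$. The fibres of $\pi\circ\varphi$
are locally ${\cal K}g{\cal H}$, and the stabilizer of $\varphi(g)$ is
$\fk_g$. At $\varphi(g)$, an element $s\in\fk_g$ has
$\alpha_s(\hat t)=2(s,t)$, while $s\in\fh^\perp$ has
$\alpha_s=G(\hat s,\cdot)=j_+(s)\cdot e$. Thus for all $s,t\in\fg$
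\be
G(\hat s,\hat t)=(s_\fm,t_\fm)\ ,\qquad
\alpha_s(\hat t)=(s_\fm,t_\fm)+2(s_\fk,t_\fh)=(s,t)+b(s,t)\ .
\ee
The second formula says $\varphi^*\alpha_s=(s,g^{-1}dg)+i_sb$, where $s$ is
also viewed as a left invariant field. We insert it in the 1--form part of
(\ref{dorf}) and use the Maurer--Cartan equation together with
${\cal L}_si_tb-i_t\,d\,i_sb=i_{[s,t]}b+i_ti_s\,db$. The result is
\be
\varphi^*\alpha_{[s,t]}=([s,t],g^{-1}dg)+i_{[s,t]}b
+(\chi+db+\varphi^*H)(s,t,\cdot)\ .
\ee
The last term must vanish, so the metric and torsion are those of (\ref{bg}).
Finally, (\ref{defg}) shows that the action of $g$ carries $Y_v$ to
$Y_{\rho(g)^{-1}v}$. For $t\in\fm$ we have $gtg^{-1}\in\fk^\perp$, and hence
$\hat t=Y_v$ at $\varphi(g)$ with $v=\rho(g)^{-1}j_-(gtg^{-1})$. By
(\ref{hor}) this is (\ref{twist}), and (B) is proved.

We turn to \underline{$\kappa\neq0$} and first describe the algebras that will
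appear. Let $\fs=\so\oplus E$ be the isometry algebra of constant curvature
$\kappa$, with brackets and invariant form
\be
[\xi,T_u]=T_{\xi u}\ ,\quad [T_u,T_v]=-\kappa\,u\wedge v\ ,\quad
\langle\xi,\eta\rangle=\tfrac12{\rm Tr}\,\xi\eta\ ,\quad
\langle T_u,T_v\rangle=-\kappa\,u\cdot v\ .
\ee
Let $\hat\fs$ be its twisted loop algebra, spanned by $z^{2k}\xi$ and
$z^{2k+1}T_u$ with $k\in\mathbb Z$. For $N\ne3$ we set
$\langle\xi,T_u\rangle=0$ and regard $\hat\fs$ as an algebra over the ring
${\cal R}=\mathbb R[z^2,z^{-2}]$. For $N=3$ we may write
$T_u=J\,(u\times\cdot)$, where $J$ is a commuting symbol with $J^2=\kappa$ in
the static case and $J^2=-\kappa$ in the Lorentzian one. We then adjoin $zJ$
to $\cal R$. In both cases $\langle\ ,\ \rangle$ extends to an invariant
$\cal R$--bilinear form. For real constants $c_0,c_\pm$, with $c_\pm=0$ unless
$N=3$, define
\be
\fd=\hat\fs/\Phi\hat\fs\ ,\qquad
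\Phi=z^2+z^{-2}+c_0+(c_+z+c_-z^{-1})J\ .
\label{dbl}
\ee
The ring ${\cal R}/\Phi$ has the basis $1,z^2$, supplemented by $z^{\pm1}J$ if
$N=3$. Let $(s,t)$ be $-1/\kappa$ times the coefficient of $z^2$ in
$\langle s,t\rangle$ in this basis. This is a non--degenerate invariant scalar
product on $\fd$, and $\dim\fd=N(N+1)$. The elements
\be
L_\xi=\xi\ ,\qquad \X_u=zT_u\ ,\qquad \Y_v=z^{-1}T_v
\label{gen}
\ee
obey (\ref{pair}), (\ref{alg}) and (\ref{cond}).

Let $\fl=\fl^\perp$ be a subalgebra of $\fd$. Let $P$ now be a local
homogeneous space of $\fd$ with stabilizer $\fl$, restricted to a region where
the vector fields $L_\xi,X_u$ form a frame. Define $e$ by $e(X_u)=u$ and
$e(L_\xi)=0$, and let $\pi:P\to M$ be the local quotient by $\so$. Put
\be
\begin{gathered}
G=e\cdot e\ ,\qquad \Lambda\pi_*Y_v=\pi_*X_v\ ,\\
H(X_u,X_v,X_w)=2([\X_u,\X_v],\X_w)-\sum_{\rm cyclic}u\cdot e([X_v,X_w])\ .
\end{gathered}
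\label{dress}
\ee
The space $M$ is a dressing coset in the sense of Klim\v c\'\i k and \v Severa
\cite{KS}.

\noindent
{\bf (C)} {\em A triple $(G,H,\Lambda)$ is reducible with $\kappa\ne0$ if and
only if it is locally of the form (\ref{dress}), for one of the algebras
(\ref{dbl}) and some subalgebra $\fl=\fl^\perp$.}

For sufficiency we use the standard fact that $\fd\times P$ is an exact
Courant algebroid \cite{Sev1}. Explicitly, the bundle of stabilizers is
identified with $T^*P$ by the pairing. Any isotropic complement of it then
identifies $\fd\times P$ with $TP\oplus T^*P$, in such a way that the scalar
product and bracket of $\fd$ become (\ref{dorf}) for some closed $H$. We take
the complement spanned by $L_\xi$ and $\X_u-u\cdot e$, which is isotropic by
(\ref{pair}). Then $L_\xi$ is a pure vector and $\X_u=X_u+u\cdot e$. Computing
$([\X_u,\X_v],\X_w)$ from (\ref{dorf}) gives the $H$ of (\ref{dress}).

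Since ${\cal L}_{L_\xi}e=-\xi e$, the first two brackets in (\ref{alg}) give
$H(L_\xi,\cdot,\cdot)=0$. So $G$ and $H$ descend to $M$, and
$u\mapsto\pi_*X_u$ identifies $P$ locally with the frame bundle. The pairings
force $\Y_v=Y_v-G(Y_v,\cdot)$ and $G(Y_v,Y_v)=v\cdot v$. Thus $\Lambda$ is
orthogonal, and it descends to $M$ by (\ref{alg}). As $[\X_u,\Y_v]$ is a
vertical vector, (\ref{hit}) implies (\ref{hor}). Hence $X_u$ and $Y_v$ are
the fields defined earlier, and (\ref{cond}) holds.

For necessity, assume (\ref{cond}) on the frame bundle. Define
$\Z_{u\wedge v}=[\X_u,\X_v]$ and $\bar\Z_{u\wedge v}=[\Y_u,\Y_v]$, extended
linearly to $\so$. From (\ref{cour}), (\ref{pair}), (\ref{alg}) and
$\langle u\wedge v,\xi\rangle=v\cdot\xi u$ we get
\be
\begin{gathered}
{}[\Y_w,\Z_\xi]=\kappa\,\X_{\xi w}\ ,\qquad
[\X_w,\bar\Z_\xi]=\kappa\,\Y_{\xi w}\ ,\\
(\Z_\xi,L_\eta)=\langle\xi,\eta\rangle=-(\bar\Z_\xi,L_\eta)\ ,\qquad
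(\Z,\Y)=(\bar\Z,\X)=(\Z,\bar\Z)=0\ .
\end{gathered}
\label{ZZ}
\ee
So $\Z_\xi+\bar\Z_\xi$ is orthogonal to all $L_\eta$. By counting ranks, the
orthogonal complement of the $L$'s is spanned by $L,\X,\Y$. Therefore
\be
\Z_\xi+\bar\Z_\xi=\X_{f(\xi)}+\Y_{\bar f(\xi)}+L_{r(\xi)}\ ,
\label{key}
\ee
for linear maps $f,\bar f:\so\to E$ and $r:\so\to\so$ that depend equivariantly
on the point of $P$. The main step is to show that they are constant.

Pairing (\ref{key}) with $\X_u$ and with $\Z_\eta$ gives
\be
f(\xi)\cdot u=(\Z_\xi,\X_u)\ ,\qquad
\langle r(\xi),\eta\rangle=(\Z_\xi,\Z_\eta)-f(\xi)\cdot f(\eta)\ .
\label{fr}
\ee
We differentiate these along $Y_w$ using (\ref{cour}) and (\ref{ZZ}). The first
has derivative $\kappa\,\xi w\cdot u+\kappa\langle\xi,u\wedge w\rangle=0$, and
so
\be
Y_wf=0\ ,\qquad Y_w\langle r(\xi),\eta\rangle
=\kappa\big(\xi w\cdot f(\eta)+\eta w\cdot f(\xi)\big)\ ,\qquad
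Y_{w'}Y_w\,r=0\ .
\label{der}
\ee
Now work modulo the $C^\infty(P)$--module generated by the $Y$'s and their
iterated commutators, which is preserved by $[Y_w,\cdot\,]$. The vector part
of (\ref{key}) reads $Z_\xi\equiv X_{f(\xi)}+L_{r(\xi)}$. Commuting it with
$Y_w$ and then with $Y_{w'}$ gives
\be
\kappa X_{\xi w}\equiv\kappa L_{f(\xi)\wedge w}+L_{(Y_wr)(\xi)}\ ,\qquad
\kappa^2L_{\xi w\wedge w'}\equiv0\ .
\ee
Since $\kappa\neq0$, the module contains every $L_\eta$ and hence every vector
field. A function annihilated by all $Y_w$ is therefore constant.

In particular $f$ is constant. So is $\bar f$, because our relations are
invariant under exchanging $\X$ with $\Y$ and reversing the sign of the
pairing. Being equivariant, $f$ and $\bar f$ intertwine $\so$ with $E$. They
vanish for $N\ne3$, and for $N=3$ they are multiples of
$(u\times\cdot)\mapsto u$. In either case
$\xi w\cdot f(\eta)=-w\cdot f([\xi,\eta])$ is antisymmetric in $\xi,\eta$.
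Then (\ref{der}) gives $Y_wr=0$, so $r$ is constant and commutes with the
adjoint action. It is thus a scalar, except that for $N=4$ a multiple of the
Hodge star could be added. Now (\ref{key}) gives
\be
[\X_w,\Z_\xi]=\Z_{w\wedge f(\xi)}-\X_{r(\xi)w}
-\kappa L_{w\wedge\bar f(\xi)}-\kappa\,\Y_{\xi w}\ .
\label{XZ}
\ee
For $N=4$ the Jacobi identity for $X_u,X_v,X_w$ becomes
$\sum_{\rm cyclic}r(u\wedge v)w=0$, which excludes the star.

By (\ref{alg}), (\ref{ZZ}) and (\ref{XZ}), the real span of $L,\X,\Y,\Z$ is
preserved by brackets with $L$, $\X$ and $\Y$, and hence with $\Z$. Its
pairings are constant and non--degenerate by (\ref{pair}), (\ref{ZZ}) and
(\ref{fr}). It is therefore a Lie algebra of dimension $N(N+1)=2\dim P$, whose
brackets and scalar product are fixed by $\kappa,r,f,\bar f$. The generators
(\ref{gen}) obey the same relations, since $\Phi\xi=0$ is (\ref{key}) with
\be
r=\kappa c_0\ ,\qquad f(u\times\cdot)=\kappa c_+u\ ,\qquad
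\bar f(u\times\cdot)=\kappa c_-u\ .
\ee
So this Lie algebra is $\fd$. Its values fill each fibre of $TP\oplus T^*P$.
Hence it acts transitively, and the stabilizer $\fl$ of $p_0$ corresponds to
$T^*_{p_0}P$, which gives $\fl=\fl^\perp$. The formulas (\ref{dress}) follow
from (\ref{hor}) and (\ref{dorf}) as before. This proves (C).

\underline{\em Examples:} The case $n=0$ of (B) consists of the WZW models.
The choice $\rho={\rm ad}$, $j_\pm=1$ gives $\Lambda=1$ and reproduces
\cite{BS,S}. Lorentzian groups such as $SL(2,R)\times SU(2)$ are included.

Next let $\fh_0\subset\fg_0$ be Lie algebras on both of which an invariant
scalar product is non--degenerate. Let $\beta$ be an isometric automorphism of
$\fg_0$. Take $\fg=\fg_0\oplus\fh_0$, with the sign of the scalar product
reversed on the second summand, and
\be
\fh=\{(\xi,\xi)\}\ ,\qquad \fk=\{(\beta\xi,\xi)\}\ ,\qquad
E=\fh_0^\perp\subset\fg_0\ ,\qquad \rho(x,\xi)={\rm ad}\,\xi|_E\ .
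\ee
In the gauge $g=(g_0,1)$ the action (\ref{null}) is the usual gauged WZW
action, with vector gauging for $\beta=1$ (compare \cite{DM}). The model is
balanced, with $j_+=1$ and $j_-=\beta^{-1}$. So every such coset background of
Riemannian or Lorentzian signature reduces to $SO(D-1)/SO(D-2)$ away from its
singularities. The coset need not be symmetric or compact. For instance, take
$\fg_0={\mathfrak{su}}(2)\oplus{\mathfrak{su}}(2)$ at equal levels, let $\fh_0$
be a ${\mathfrak u}(1)$ in the first summand, and let $\beta$ exchange the
summands. Then $\fk_g$ pairs non--degenerately with $\fh$ everywhere, and $M$
is the space $T^{1,1}$ with torsion of \cite{PT}. It is smooth, compact and
not a group manifold, yet strings on $R\times T^{1,1}$ reduce to
$SO(5)/SO(4)$.

For $N=2$ the role of the twist can be checked by hand. Take
$ds^2=dx^2+m(x)^2d\phi^2$ and set
$\del_\pm x+im\,\del_\pm\phi=e^{i\psi_\pm}$. The equations of motion give
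\be
\del_\mp\psi_\pm=-m'\del_\mp\phi\ ,\qquad
\del_+(m^2\del_-\phi)+\del_-(m^2\del_+\phi)=0\ ,
\label{two}
\ee
while (\ref{red}) is $\del_+\del_-\theta+\kappa\sin\theta=0$ for the angle
$\theta$ between $u$ and $v$. The untwisted angle $\theta_0=\psi_+-\psi_-$
obeys $\del_+\del_-\theta_0=(m''/m)\sin\theta_0$, which closes only for
constant curvature. However, if $m'=\nu_0+\nu_1m^2$ with constant $\nu_0,\nu_1$,
then (\ref{two}) shows that
\be
\theta=\psi_++\psi_-+2\nu_0\phi
\ee
is a free field. Here $\Lambda$ is a reflection. The solutions $m=\cot x$ and
$m=\tanh x$ are the cosets $SU(2)/U(1)$ and $SL(2,R)/U(1)$. If instead
$m=\lambda'$ with $\lambda''=-\kappa\sin\lambda$, then
$\del_+\del_-\lambda=m'\cos\theta_0$, and $\theta=\theta_0+\lambda$ obeys the
sine--Gordon equation. Up to analytic continuation this is the sausage of
\cite{BL}.

Known deformations fit into (C) with $c_\pm=0$. For $c_0=-2$, $\fd$ is the
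semidirect sum of $\fs$ with an Abelian copy of itself. This is the double of
the constant curvature space and of its non--Abelian duals. For $c_0<-2$ and
$|c_0|<2$ it is $\fs\oplus\fs$ and $\fs\otimes\mathbb C$, the doubles of the
$\lambda$-- and $\eta$--deformations \cite{Sf,HMS,DMV}. \v Severa \cite{Sev2}
observed that a double may be deformed without changing the current equations
as long as its mixed bracket is kept, and he used algebras of this type.
Statement (C) shows that for (\ref{red}) the existence of a double need not be
assumed, and that the list (\ref{dbl}) is complete.

Several questions lie outside these results. We have worked locally, whereas a
closed string brings in the monodromy of $A_\pm$ and periodicity conditions
that depend on the background. We have also classified only the backgrounds
leading to the system (\ref{red}). Strings on $CP^n$ give other reduced
equations, and it is natural to try the same method on the corresponding
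subbundles of the frame bundle.

Finally, the equivalence established here is between equations of motion. We
make no claim about the Poisson brackets that different backgrounds induce on
the solutions of (\ref{red}). These would have to be compared before the
reduction is used for quantization.

\end{document}
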